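# Minimax rates for deconvolution from repeated measurements with unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Kotlarski's lemma, two measurements of a random variable with independent additive errors determine its law even when the noise is unknown. Estimators based on this fact go back to Li and Vuong (1998), but the optimal rate of convergence has remained open. We determine the minimax $L^2$ rates for the signal and noise densities, for any fixed number of measurements and ordinary smooth errors that need not be symmetric. The bounds match up to constants, except for a logarithmic gap at one critical exponent. Two transitions appear. With two measurements of equal quality and a signal in a Besov ball, ignorance of the noise is free exactly when the smoothness of the signal is at least the degree of ill-posedness. A third measurement helps only when this degree is below $3/2$. The upper bounds have parallels with two ideas of Abraham, Gassiat and Naulet for hidden Markov models: borrowing strength between latent components, and using a crude estimator as a separating function.

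## 1 Introduction

### 1.1 Context and aim

A common response to measurement error is to record the quantity of interest more than once. If the errors are additive, centred and independent, and no characteristic function vanishes, two measurements identify the laws of the signal and of the errors (Kotlarski, 1967). This result underlies much of the nonparametric analysis of errors in variables, panel data and auctions (Schennach, 2004; Bonhomme and Robin, 2010; Krasnokutskaya, 2011).

Characteristic functions of densities tend to zero, so at high frequencies every such model comes close to losing identifiability. With $n$ observations, there is a frequency beyond which signal and noise cannot be separated. The existing upper bounds for asymmetric noise are slower than the rate for known noise, and it has been unclear whether the loss is due to the estimators or to the problem. Our aim is to locate this frequency and deduce the minimax rate.

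### 1.2 Contributions

Fix $m\ge2$. We observe $n$ independent copies of $Y=(Y_1,\dots,Y_m)$, where
$$Y_j=X+\varepsilon_j$$
and $X,\varepsilon_1,\dots,\varepsilon_m$ are independent with unknown densities $f,f_1,\dots,f_m$ on $\mathbb R$. Put $\varepsilon_0=-X$, with density $f_0$, and $Y_0=0$. Then $Y_j-Y_k=\varepsilon_j-\varepsilon_k$ for $0\le j,k\le m$. Write $\varphi_j(u)=\mathbb Ee^{iu\varepsilon_j}$, let $\varphi=\overline{\varphi_0}$ be the characteristic function of $X$, and set $\langle u\rangle=(1+u^2)^{1/2}$.

Let $s>0$, let $1<\beta_1\le\dots\le\beta_m<\infty$, and let $\beta_0\in(1,\infty]$ satisfy $\beta_0\ge s+1/2$. The class $\Theta$ consists of the parameters $\theta=(f,f_1,\dots,f_m)$ such that, for all $u\in\mathbb R$ and $U\ge0$:

1. $\mathbb E\varepsilon_j^4\le R$ for $j\ge0$, and $\mathbb E\varepsilon_j=0$ for $j\ge1$;
2. $R^{-1}\le\langle u\rangle^{\beta_j}|\varphi_j(u)|\le R$ and $|\varphi_j'(u)|\le R|\varphi_j(u)|$ for $j\ge1$;
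3. $\int_{|v|\ge U}|\varphi(v)|^2dv\le R\langle U\rangle^{-2s}$ and $|\varphi(u)|\ge R^{-1}\langle u\rangle^{-\beta_0}$.

Condition 2 describes ordinary smooth errors, such as Laplace or centred Gamma errors. The first part of condition 3 defines a ball of the Besov space $B^s_{2,\infty}$. Its second part is omitted when $\beta_0=\infty$, in which case $\varphi$ may vanish on whole intervals.

Let $b_1\le b_2\le b_3$ be the three smallest of $\beta_0,\dots,\beta_m$, and define
$$B=b_1+b_2=\beta_1+\min(\beta_0,\beta_2),\qquad D=2B+\min(1,\,2b_3-2).$$
Throughout, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $m,s,R$ and the $\beta_j$, and $n$ exceeds a constant of the same kind.

**Theorem 1 (Summary).** *If $R$ is large enough and $b_3\ne3/2$, then*
$$\inf_{\hat f}\sup_{\Theta}\mathbb E\|\hat f-f\|_2^2\asymp n^{-2s/(2s+2\beta_1+1)}+n^{-2s/D},$$
$$\inf_{\hat f_1}\sup_{\Theta}\mathbb E\|\hat f_1-f_1\|_2^2\asymp n^{-(2\beta_1-1)/D}.$$
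*If $b_3=3/2$, the same holds up to a power of $\log n$. When $\beta_1=\dots=\beta_m$, knowing that the errors share one law does not change the rates.*

The lower bounds are in Theorem 2, and the upper bounds are in Theorem 4 and Corollary 6. For $b_3>3/2$, a single estimator without tuning parameters is optimal over all these classes.

The first term in the rate for $f$ is the classical rate for known noise. The second arises because the phases of the $\varphi_j$ can be learned up to frequency $n^{1/D}$ and no further.

Our method has parallels in the study of two-state hidden Markov models by Abraham, Gassiat and Naulet (2023), whom we follow in thresholding the directly estimable part. They estimate the marginal density directly, solve the inverse problem for whichever component is easier, and recover the other component by plug-in. They also show that the inverse problem needs only a crude "separating function", learned from independent data. Here the direct problem is the law of $Y_1$, and the inverse problem is solved for $\varphi_1$ using whichever latent variables have the largest characteristic functions. When $b_3<3/2$, the optimal rate requires separating functions at every frequency scale.

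### 1.3 Related work

Optimal rates for known noise are due to Carroll and Hall (1988) and Fan (1991, 1993). Neumann (1997) and Johannes (2009) treat unknown noise when a separate sample of pure errors is available. With repeated measurements and symmetric, identically distributed errors, the noise can be recovered from $Y_1-Y_2$ (Horowitz and Markatou, 1996). In that setting, Delaigle, Hall and Meister (2008) attain the known-noise rate when the signal is smooth enough relative to the noise.

Without symmetry, Li and Vuong (1998) obtained polynomial rates under two-sided bounds on the characteristic functions. Further upper bounds are due to Bonhomme and Robin (2010), Comte and Kappus (2015), and Kurisu and Otsu (2022a,b). The work of Comte and Kappus, which concerns the $L^2$ risk, is the closest to ours. These rates require a lower bound on $|\varphi|$. We know of no earlier lower bound, for ordinary smooth errors in this model, that exceeds the known-noise rate.

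Neumann (2007) proves consistency under weak conditions. Evdokimov and White (2012) relax the nonvanishing assumption by working with the characteristic function of $Y_1-Y_2$. Capitao-Miniconi, Gassiat and Lehéricy (2024) obtain logarithmic rates without any decay assumption on the noise.

Building up phases from low to high frequencies is familiar from bispectrum inversion (Bartelt, Lohmann and Wirnitzer, 1984). Our bound on the $\chi^2$ divergence through weighted Fourier norms follows Fan (1991), and block thresholding is standard (Cai, 1999).

### 1.4 Organisation of the paper

Section 2 states the lower bounds, and Section 3 constructs estimators that attain them. Section 4 lists remaining questions. The appendices contain the proofs.

## 2 Lower bounds

Let $\tilde n=n$ if $b_3\ne3/2$, and $\tilde n=n\log n$ otherwise. The following theorem is proved in Appendix A.

**Theorem 2.** *There is $R_0$, depending on $m$, $s$ and the $\beta_j$, such that for $R\ge R_0$,*
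$$\inf_{\hat f}\sup_\Theta\mathbb E\|\hat f-f\|_2^2\gtrsim n^{-2s/(2s+2\beta_1+1)}+\tilde n^{-2s/D},\qquad \inf_{\hat f_1}\sup_\Theta\mathbb E\|\hat f_1-f_1\|_2^2\gtrsim\tilde n^{-(2\beta_1-1)/D}.$$
*The bounds persist if errors with equal exponents are required to have equal laws. If $\beta_0=s+1/2$, one may also require $|\varphi(u)|\le R\langle u\rangle^{-\beta_0}$.*

The last sentence covers the two-sided decay assumed by Li and Vuong.

For the terms involving $D$, we multiply all the $\varphi_j$ by the same phase factor. This preserves every $|\varphi_j|$, the law of every $Y_j$, and the law of every difference $Y_j-Y_k$. It parallels a construction of Abraham et al., who perturb two emission densities while fixing their mixture.

The phase is a smooth staircase: a linear function plus a periodic one. We place the high-frequency energy of the signal at one period. The signal then undergoes a phase change of constant size, while periodicity hides this change from the joint law of the observations.

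## 3 Upper bounds

### 3.1 The estimation procedure

We assume three independent samples of size $n$, which affects only constants. The symbol $\mathbb P_n$ denotes an empirical mean. We estimate Fourier transforms on $[0,\infty)$, extend them by conjugation and invert, so that
$$\|\hat f-f\|_2^2=\pi^{-1}\int_0^\infty|\hat\varphi-\varphi|^2.$$

The characteristic function of $Y_1$ is $h=\varphi\varphi_1$. The procedure has three steps.

1. Estimate $\varphi_1$ from the first two samples, up to the frequency at which the relative error becomes of order one.
2. Estimate $h$ by $\hat h(u)=\mathbb P_ne^{iuY_1}$ from the third sample, and regularise this direct estimate.
3. Divide the second estimate by the first.

In the last step, the relative error on $\varphi_1$ is multiplied by $\varphi$. Constant relative accuracy therefore suffices at the highest frequencies.

### 3.2 Estimation of the noise

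Let $V=(V_1,V_2)=(Y_1,Y_1-Y_2)$ come from the first sample, and let $V'$ be the corresponding vector from the second. Set $M=(V_2-V_2',\,V_1-V_1')$. Define $\psi(u),\chi(u)\in\mathbb C^2$ by
$$\psi_a(u)=\mathbb Ee^{iuV_a},\qquad\chi_a(u)=\mathbb E[M_ae^{iuV_a}].$$
We have $M_a=\varepsilon_1+\xi_a$, where $\xi_a$ is centred and independent of $(\varepsilon_1,V_a)$. Hence
$$\chi=\lambda\psi,\qquad\lambda=-i\varphi_1'/\varphi_1,\qquad|\psi|^2=|\varphi_1|^2(|\varphi_0|^2+|\varphi_2|^2)\ge R^{-4}\langle u\rangle^{-2B}.\tag{1}$$
Each coordinate of $\chi=\lambda\psi$ is a version of Kotlarski's identity. We let the data weight them.

Put $\bar M_a=M_a\mathbf 1\{|M_a|\le n^{1/4}\}$, $\hat\psi_a=\mathbb P_ne^{iuV_a}$ and $\hat\chi_a=\mathbb P_n[\bar M_ae^{iuV_a}]$. Up to the first zero of $\hat\psi$, define
$$\hat\lambda=\frac{\sum_a\hat\chi_a\overline{\hat\psi_a}}{|\hat\psi|^2},\qquad\hat\varphi_1(u)=\exp\Big(i\int_0^u\hat\lambda\Big).$$
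With $\tau=n^{-1/2}\log n$, we use this estimator up to
$$\hat U=\sup\Big\{U\le\sqrt n:\ \min_{[0,U]}|\hat\psi|\ge\tau,\ \int_0^U|\hat\psi|^{-2}\le n\Big\}.\tag{2}$$

**Theorem 3.** *For each $\theta\in\Theta$ there are a deterministic $\bar U\le\sqrt n$ and an event $\Omega$, determined by the first two samples, such that $\mathbb P(\Omega^c)\lesssim n^{-2}$ and the following holds. On $\Omega$ we have $cn^{1/(2B+1)}\le\hat U\le\bar U$, and for $0\le u\le\bar U$,*
$$\mathbb E\,\mathbf 1_\Omega\Big(\Big|\frac{\hat\varphi_1(u)}{\varphi_1(u)}-1\Big|^2+\Big|\frac{\varphi_1(u)}{\hat\varphi_1(u)}-1\Big|^2\Big)\lesssim\min\Big(1,\frac{\langle u\rangle^{2B+1}}n\Big).$$

### 3.3 Estimation of the densities: case $b_3\ge3/2$

For $l\ge0$ let $I_l=[2^l-1,2^{l+1}-1)$. On $I_l$ define
$$\tilde h=\hat h\,\mathbf 1\Big\{\int_{I_l}|\hat h|^2\ge36\cdot2^l/n\Big\}.$$
On the blocks contained in $[0,\hat U]$, let $\hat\varphi$ be the projection of $\tilde h/\hat\varphi_1$ onto the unit disc. Set $\hat\varphi=0$ elsewhere. This defines $\hat f$. Similarly, let $\hat f_1$ have as Fourier transform the projection of $\hat\varphi_1\mathbf 1_{[0,\hat U]}$ onto the unit disc.

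**Theorem 4.** *For every class $\Theta$, whatever the value of $b_3$,*
$$\sup_\Theta\mathbb E\|\hat f-f\|_2^2\lesssim n^{-2s/(2s+2\beta_1+1)}+n^{-2s/(2B+1)},\qquad\sup_\Theta\mathbb E\|\hat f_1-f_1\|_2^2\lesssim n^{-(2\beta_1-1)/(2B+1)}.$$

When $b_3\ge3/2$ we have $D=2B+1$. The estimators use the ordering of the measurements, but not the values of $s$, $R$ or the $\beta_j$.

### 3.4 Estimation of the densities: case $b_3<3/2$

Here $D=2(b_1+b_2+b_3)-2>4$. Three characteristic functions decay so slowly that comparing distant frequencies is more accurate than integrating a derivative.

Let $\mathcal A$ be a set of three indices carrying $b_1,b_2,b_3$, chosen to contain $1$. For each cyclic ordering $(j,k,l)$ of $\mathcal A$, put
$$F(u,v)=\mathbb Ee^{iu(Y_j-Y_l)-iv(Y_k-Y_l)}=\varphi_j(u)\overline{\varphi_k(v)}\varphi_l(v-u).\tag{3}$$

We first estimate each $\varphi_j$ locally, up to a multiplicative constant. Call a nonvanishing function $\vartheta$ an *$e$-shape* of $\varphi_j$ on an interval $J$ if the average $\mu$ of $\varphi_j/\vartheta$ over $J$ is nonzero and $|\varphi_j/\vartheta-\mu|\le e|\mu|$ on $J$.

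**Gluing shapes.** Let $K=2^{11}$, and let $J_1,\dots,J_K$ be consecutive intervals of length $\ell$. Suppose we have shapes $\vartheta_p$ of $\varphi_j$ and $\rho_p$ of $\varphi_k$ on each $J_p$, and an estimate $\tilde\varphi_l$ of $\varphi_l$ on $[-2\ell,2\ell]$. Let $\hat F$ be the empirical version of $F$ on fresh data. For $p<K$ and $p'\in\{p,p+1\}$, compute
$$T_{p,p'}=\frac1{\ell^2}\int_{J_{p'}}\int_{J_p}\frac{\hat F(u,v)}{\vartheta_{p'}(u)\,\overline{\rho_p(v)}\,\tilde\varphi_l(v-u)}\,dv\,du.$$
The glued shape is
$$\vartheta=\vartheta_p\prod_{r<p}\frac{T_{r,r+1}}{T_{r,r}}\quad\text{on }J_p,\tag{4}$$
where a ratio involving a zero is replaced by $1$.

The function $1/\overline{\rho_p}$ is the separating function. Its correlation with $\overline{\varphi_k}$ cancels from the ratios in (4), so it only has to be of the right order.

**The recursion.** Let $U_n$ be the largest power of two not exceeding $c_*n^{1/D}$, where $c_*<1$ is a small constant. For $U=1,2,4,\dots,U_n$ in turn, we construct estimates $\tilde\varphi_j^U$ on $[0,U]$ for all $j\in\mathcal A$, extended by conjugation.

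For $U=1$, use the first sample and Kotlarski's formula
$$\varphi_j(u)=\exp\Big(iu\,\mathbb E\varepsilon_l+i\int_0^u\frac{\mathbb E[(Y_j-Y_l)e^{iv(Y_j-Y_k)}]}{\mathbb Ee^{iv(Y_j-Y_k)}}\,dv\Big).\tag{5}$$
Here $\mathbb E\varepsilon_0=-\mathbb EY_1$, and the other means are zero. Replace expectations by empirical means, truncating the multipliers $Y_j-Y_l$ and $Y_1$ at $n^{1/4}$ as above.

For $U=2^{1-a}U_n\ge2$, with $a\ge1$, put $\ell_t=UK^{-t}$. Let $t_*$ be the first integer with $\ell_{t_*}\le n^{-2}$.

1. Partition $[0,U]$ into intervals of length $\ell_{t_*}$, and start with the constant shape $1$ on each.
2. For $t=t_*,\dots,1$, glue the intervals of length $\ell_t$ in groups of $K$, for all three orderings. Use $\tilde\varphi_l=\tilde\varphi_l^{\max(1,2\ell_t)}$ and $\lfloor n/(3a^2t^2)\rfloor$ fresh observations from the second sample.
3. If $\vartheta$ is the resulting shape of $\varphi_j$ on $[0,U]$, set $\tilde\varphi_j^U=\vartheta/\vartheta(0)$.

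The subsample sizes sum to less than $n$.

**Theorem 5.** *Suppose $b_3<3/2$ and $c_*$ is small enough. For every $\theta\in\Theta$ and $U\in\{1,2,4,\dots,U_n\}$, with probability at least $1-C(U/U_n)^4$,*
$$\max_{j\in\mathcal A}\sup_{[0,U]}\big|\varphi_j/\tilde\varphi_j^U-1\big|\le\tfrac12(U/U_n)^2.\tag{6}$$

**Corollary 6.** *If $b_3<3/2$, there are estimators, depending on the class $\Theta$, such that*
$$\sup_\Theta\mathbb E\|\hat f-f\|_2^2\lesssim n^{-2s/(2s+2\beta_1+1)}+n^{-2s/D},\qquad\sup_\Theta\mathbb E\|\hat f_1-f_1\|_2^2\lesssim n^{-(2\beta_1-1)/D}.$$

### 3.5 Comparison with the case of known noise

Suppose all errors have exponent $\beta$. The rate for $f$ is $n^{-2s/d}$, with $d$ as follows.

| Setting | $d$ |
|---|---|
| Known noise | $2s+2\beta+1$ |
| $\beta_0=\infty$, and $m=2$ or $\beta>3/2$ | $2\max(s,\beta)+2\beta+1$ |
| $\beta_0=\infty$, $m\ge3$, $\beta<3/2$ | $\max(2s+2\beta+1,\ 6\beta-2)$ |
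| $\beta_0=s+1/2$, $\beta>3/2$ | $2\max\{s,\min(s+\frac12,\beta)\}+2\beta+1$ |

For example, take $\beta=2$, as for Laplace errors, and $s=1$. The rate is $n^{-2/7}$ with known noise and $n^{-2/9}$ with unknown noise. It becomes $n^{-1/4}$ if in addition $|\varphi(u)|\gtrsim\langle u\rangle^{-3/2}$. In every class, only the three least noisy measurements affect the rate.

## 4 Conclusion and open questions

The cost of not knowing the noise is governed by one frequency, $n^{1/D}$, which depends on the three roughest latent variables.

A logarithmic gap remains at $b_3=3/2$, and our estimator for $b_3<3/2$ is not adaptive. We have not treated exponents $\beta_j\le1$ or errors with unbounded $\varphi_j'/\varphi_j$. The alternatives in Theorem 2 are asymmetric, so they do not determine the rate for rough signals when the noise is known to be symmetric. It would also be useful to find the analogue of $D$ for the general linear factor models of Bonhomme and Robin (2010).

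## Appendix A. Proofs for the lower bounds

We use Assouad's lemma in the following form (Tsybakov, 2009, Theorems 2.2 and 2.12). Suppose parameters are indexed by $\{0,1\}^k$, and the squared distance between their targets is at least $\delta^2$ times the Hamming distance. If the $\chi^2$ divergence of one observation is at most $1/n$ between neighbours, the minimax risk is at least $ck\delta^2$. The case $k=1$ is Le Cam's method.

If $\beta_0=\infty$, replace it by $\max(\beta_m,s)+1$. This shrinks $\Theta$ and leaves $D$ unchanged. Constants in this appendix do not depend on $R$.

### A.1 Reference densities

Put $N_0=6m$, and $N_j=6$ for $j\ge1$. Let $f_j^\circ$ be the average of two densities: the symmetrised Gamma density with characteristic function $\langle u\rangle^{-\beta_j}$, and the density proportional to $\langle x\rangle^{-N_j}$.

The first is $O(\langle x\rangle^{-N})$ for every $N$, because $\langle u\rangle^{-\beta_j}$ and all its derivatives are integrable. The characteristic function of the second is of class $C^{N_j-2}$, and equals $e^{-|u|}$ times a polynomial in $|u|$ with positive coefficients. Hence $f_j^\circ$ is even and
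$$f_j^\circ(x)\asymp\langle x\rangle^{-N_j},\qquad\varphi_j^\circ(u)\ge\tfrac12\langle u\rangle^{-\beta_j},\qquad|\partial^a\varphi_j^\circ(u)|\lesssim\langle u\rangle^{-\beta_j}\quad(0\le a\le N_j-2).\tag{7}$$

Fix a smooth, even, nonnegative, nonzero function $\eta$ supported in $[-1/2,1/2]$. For $w\ge1$ let $\eta_w(u)=\eta(u-w)+\eta(u+w)$. This is the Fourier transform of a real even function with integral zero, bounded by $C\langle x\rangle^{-N_0}$ uniformly in $w$.

The characteristic function of $Y$ is
$$\Phi(u_1,\dots,u_m)=\prod_{j=0}^m\varphi_j(u_j),\qquad u_0=-(u_1+\dots+u_m).$$
If $f_j\asymp\langle x\rangle^{-N_j}$ for all $j$, the density of $Y$ is at least $c\prod_{j\ge1}\langle y_j\rangle^{-6}$. For any second parameter $\tilde\theta$, Plancherel's theorem then gives
$$\chi^2(P_{\tilde\theta},P_\theta)\lesssim\sum_{a\in\{0,1,2,3\}^m}\|\partial^a(\tilde\Phi-\Phi)\|_2^2.\tag{8}$$

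### A.2 Proof of Theorem 2: the terms involving $D$

Fix an integer $q\ge\max(D,3m)$. Define $g(t)=c_q\int_0^t\sin^{2q}(x/2)\,dx$, with $c_q$ chosen so that $g(2\pi)=2\pi$. Then $g$ is odd and nondecreasing, $g(\pi)=\pi$, and $g(t)-t$ is $2\pi$-periodic. Moreover,
$$|g^{(a)}(t)|\lesssim\min(1,|t|)^{2q+1-a}\qquad(1\le a\le3m).\tag{9}$$

Let $U$ be large. Put $A=U^{-s}$ if $\beta_0>s+1/2$, and $A=0$ otherwise. The first parameter $\theta$ is given by
$$\varphi_0=\varphi_0^\circ+A\eta_{2\pi U},\qquad\varphi_j=\varphi_j^\circ\quad(j\ge1).$$
For large $U$, its densities satisfy $f_j\asymp\langle x\rangle^{-N_j}$, and $\theta\in\Theta$ once $R\ge R_0$. The second parameter $\tilde\theta$ is given by
$$\tilde\varphi_j=z\varphi_j\quad(0\le j\le m),\qquad z(u)=e^{i\gamma g(u/U)},$$
where $\gamma\in(0,1/4]$ is a small constant.

**The second parameter is admissible.** Let $c_k$ be the Fourier coefficients of the smooth periodic function $e^{i\gamma(g(t)-t)}$. They are real because $g$ is odd. Also, $\sum_k|c_k-\mathbf 1_{k=0}|\langle k\rangle^{N_0}\lesssim\gamma$. The inverse transform of $\tilde\varphi_j$ is
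$$\tilde f_j(x)=\sum_kc_kf_j\big(x-(\gamma+k)/U\big).$$
The $k$th translate is at most $C\langle k\rangle^{N_j}\langle x\rangle^{-N_j}$, and the translate with $k=0$ is at least $c\langle x\rangle^{-N_j}$. Thus $\tilde f_j\asymp\langle x\rangle^{-N_j}$ when $\gamma$ is small enough. Fix such a $\gamma$.

Since $z(0)=1$ and $z'(0)=0$, each $\tilde f_j$ is a centred probability density, and its fourth moment is bounded. Since $|z|=1$ and $|z'|\lesssim1$, conditions 2 and 3 hold. Both parameters also satisfy the additional restrictions in Theorem 2.

**The targets are separated.** On $[\pi U,3\pi U]$ we have $g(u/U)\in[\pi,3\pi]$, so $|z-1|\ge2\gamma$. On this interval, $\int|\varphi_0|^2\gtrsim U^{-2s}$ for either choice of $A$, and $\int|\varphi_1|^2\gtrsim U^{1-2\beta_1}$. Therefore
$$\|\tilde f-f\|_2^2\gtrsim U^{-2s},\qquad\|\tilde f_1-f_1\|_2^2\gtrsim U^{1-2\beta_1}.\tag{10}$$

**The laws of the data are close.** We have $\tilde\Phi-\Phi=\Phi E$, where
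$$E=e^{i\gamma H}-1,\qquad H=\sum_{j=0}^mg(u_j/U).$$
Let $r=|u_k|\ge|u_l|\ge t=|u_j|$ be the three largest of $|u_0|,\dots,|u_m|$. Since the coordinates sum to zero, $|u_l|\ge r/m$ and $|u_k+u_l|\le mt$. We claim that
$$|\partial^aE|\lesssim\omega(u):=U^{-1}\langle t\rangle\min(1,\langle r\rangle/U)^{2q}\qquad(|a|\le3m).\tag{11}$$

For $a=0$, apply the mean value theorem and (9) to $g(u_k/U)-g(-u_l/U)$ and to each remaining term of $H$. For derivatives, (9) and the inequality $U^{-1}\le\min(1,\langle r\rangle/U)$ bound every derivative of $H$ of order $1$ to $3m$ by $CU^{-1}\min(1,\langle r\rangle/U)^{2q}$. The chain rule gives (11).

By (7), (11) and Leibniz's rule, the part of $\Phi E$ containing $\varphi_0^\circ$ contributes at most $C\mathcal I$ to (8), where
$$\mathcal I=\int\omega(u)^2\prod_{j=0}^m\langle u_j\rangle^{-2\beta_j}\,du_1\cdots du_m.$$

The part containing $A\eta_{2\pi U}$ satisfies the same bound. To see this, consider the region where $|u_0-2\pi U|\le1/2$ and $|u_k|$ is the largest of $|u_1|,\dots,|u_m|$. Define $u'$ by $u_0'=u_0-2\pi U$ and $u_k'=u_k+2\pi U$, leaving the other coordinates fixed. This translation preserves $E$, so $|\partial^aE(u)|\lesssim\omega(u')$. Also $|u_0'|\le1/2$ and $|u_k'|\le m\langle u_k\rangle$, whence
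$$\prod_{j\ge1}\langle u_j\rangle^{-\beta_j}\lesssim\prod_{j\ge0}\langle u_j'\rangle^{-\beta_j}.$$
This region therefore contributes at most $CA^2\mathcal I$. The regions around $u_0=-2\pi U$ are symmetric.

To estimate $\mathcal I$, split the domain according to the indices $(k,l,j)$ of the three largest coordinates. Integrate with respect to all coordinates except $u_l$; this change of variables has unit Jacobian. Since $t\le r$, moving the largest exponent to $\langle t\rangle$ gives
$$\langle r\rangle^{-2\beta_k-2\beta_l}\langle t\rangle^{-2\beta_j}\le\langle r\rangle^{-2B}\langle t\rangle^{-2b_3}.$$
The remaining $m-2$ variables have integrable weights. Consequently,
$$\mathcal I\lesssim U^{-2}\int_0^\infty\min(1,\langle r\rangle/U)^{4q}\,\langle r\rangle^{-2B}\int_0^r\langle t\rangle^{2-2b_3}\,dt\,dr.$$
If $b_3\ne3/2$, the product of $\langle r\rangle^{-2B}$ and the inner integral is at most $C\langle r\rangle^{1-D}$. As $2<D\le4q$, we get $\mathcal I\lesssim U^{-D}$. If $b_3=3/2$, we get $\mathcal I\lesssim U^{-D}\log U$.

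Taking $U=C\tilde n^{1/D}$ with $C$ large makes (8) at most $1/n$. Together with (10), this proves both bounds involving $D$.

### A.3 Proof of Theorem 2: the classical term

Since $D>2\beta_1+2$, this term matters only when $s>1/2$. We check that the usual construction can be kept inside $\Theta$.

For a large integer $U$, keep the errors $f_j^\circ$ and set
$$\varphi_0^\sigma=\varphi_0^\circ+U^{-s-1/2}\sum_{k=U+1}^{2U}\sigma_k\eta_k,\qquad\sigma\in\{0,1\}^U.$$
The density changes by at most $CU^{1/2-s}\langle x\rangle^{-N_0}$, so it stays comparable to $\langle x\rangle^{-N_0}$. The Besov condition holds, and the lower bound on $\varphi_0^\sigma$ holds because $\eta\ge0$. If $\beta_0=s+1/2$, the pointwise upper bound holds too.

The bumps have disjoint interiors, so each differing coordinate contributes $cU^{-2s-1}$ to the squared distance. On the support of $\eta_k(u_0)$, some $|u_j|$ with $j\ge1$ is at least $U/m$. Thus (7) and (8) give $\chi^2\lesssim U^{-2s-1-2\beta_1}$ between neighbours. Taking $U$ to be a large multiple of $n^{1/(2s+2\beta_1+1)}$, Assouad's lemma gives the lower bound $cU^{-2s}$. ∎

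## Appendix B. Proofs for the upper bounds

### B.1 Overview of the proofs

Section B.2 gives bounds for empirical characteristic functions. Plancherel's theorem shows that their errors accumulate over frequencies like independent errors. This yields Theorem 3 in Section B.3, and block thresholding gives Theorem 4 in Section B.4. Section B.5 follows the error through the gluing recursion, and Section B.6 deduces Corollary 6.

### B.2 Useful lemmas

Let $(Z,W)$ be real random variables with $\mathbb EZ^4+\mathbb E|W|\lesssim1$. Put $\bar Z=Z\mathbf 1\{|Z|\le n^{1/4}\}$ and
$$\Delta(u)=\mathbb P_n[\bar Ze^{iuW}]-\mathbb E[Ze^{iuW}].$$
Then $|\mathbb E\Delta(u)|\lesssim n^{-3/4}$ and $\mathbb E|\Delta(u)|^2\lesssim1/n$.

**Lemma 7.** *With probability at least $1-Cn^{-2}$, $\sup_{|u|\le\sqrt n}|\Delta(u)|\lesssim\sqrt{\log n/n}$.*

*Proof.* Apply Bernstein's inequality to $\Delta-\mathbb E\Delta$ on a grid of mesh $n^{-4}$. Its Lipschitz constant is at most $n^{1/4}(\mathbb P_n|W|+\mathbb E|W|)$. By Markov's inequality, this is at most $n^3$ with probability $1-Cn^{-2}$. ∎

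**Lemma 8.** *Suppose also that $\mathbb E[Z^2k(W)]\lesssim\int k$ for every $k\ge0$. Then, for $k\in L^1\cap L^2$,*
$$\mathbb E\Big|Z\int k(u)e^{iuW}du\Big|^2\lesssim\|k\|_2^2.\tag{12}$$
*If $w\ge0$ is bounded and integrable and $|\bar Z|\le T$, then with probability at least $1-e^{-x}$,*
$$\Big(\int w|\Delta-\mathbb E\Delta|^2\Big)^{1/2}\le2\sqrt{\frac{\mathbb EZ^2\,\|w\|_1}n}+C\sqrt{\frac{\|w\|_\infty x}n}+\frac{CT\|w\|_1^{1/2}x}n.\tag{13}$$

*Proof.* Plancherel's theorem gives (12). For (13), we use the following consequence of Bousquet (2002). Let $S$ be the supremum of $\mathbb P_n$ over a countable class of centred functions bounded by $b$, with variances at most $v$. Then $S\le2\mathbb ES+\sqrt{2vx/n}+2bx/n$ with probability at least $1-e^{-x}$.

The left side of (13) is such a supremum, for the centred versions of $\operatorname{Re}\bar Z\int k\sqrt w\,e^{iuW}du$ with $k$ in a countable dense subset of the unit ball of $L^2$. We may take $b=2T\|w\|_1^{1/2}$, and $v\lesssim\|w\|_\infty$ by (12). Jensen's inequality gives $(\mathbb ES)^2\le\mathbb EZ^2\|w\|_1/n$. ∎

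**Lemma 9.** *Uniformly over $\Theta$, the pairs $(1,V_a)$ and $(M_a,V_a)$ satisfy the assumptions of Lemmas 7 and 8.*

*Proof.* The moment conditions follow from condition 1. For $j\ge1$ we have $\|f_j\|_\infty\lesssim1$, since $\beta_j>1$. Also $\|f_0\|_2\lesssim1$. Now $V_a=\varepsilon_1-\varepsilon_j$ with $j\in\{0,2\}$, so $V_a$ has a bounded density.

As $M_a=\varepsilon_1+\xi_a$ with $\xi_a$ independent of $V_a$, it remains to bound the density of the measure $\mathbb E[\varepsilon_1^2;V_a\in dv]$. This density is
$$\int x^2f_1(x)f_j(x-v)\,dx\le(\|f_1\|_\infty\mathbb E\varepsilon_1^4)^{1/2}\|f_j\|_2\lesssim1.\qquad∎$$

### B.3 Proof of Theorem 3

Define $\bar U$ as in (2), with $\psi$, $\tau/2$ and $4n$ in place of $\hat\psi$, $\tau$ and the bound $n$ on the integral. For $u\le\bar U$, set
$$\sigma^2(u)=\frac1n\int_0^u|\psi|^{-2},\qquad Q(u)=\int_0^u\frac{|\hat\chi-\chi|^2+|\hat\psi-\psi|^2}{|\psi|^2}.$$
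Then $\mathbb EQ(u)\lesssim\sigma^2(u)$, and (1) gives $\sigma^2(u)\le\min(4,C\langle u\rangle^{2B+1}/n)$.

Let $\Omega$ be the event that $\sup_{[0,\sqrt n]}|\hat\psi-\psi|\le\tau/4$ and $Q(\bar U)\le C_1$, for a large constant $C_1$. The first requirement is covered by Lemma 7. For the second, use (13) with $w=|\psi|^{-2}\mathbf 1_{[0,\bar U]}$ and $x=2\log n$. Here $\|w\|_1\le4n$ and $\|w\|_\infty\le4n/\log^2n$, and the truncation bias contributes $O(n^{-1/2})$ to $Q(\bar U)$. Hence $\mathbb P(\Omega^c)\lesssim n^{-2}$.

On $\Omega$, we have $|\psi|\ge\frac34|\hat\psi|$ on $[0,\hat U]$, so $\hat U\le\bar U$. We also have $|\hat\psi|\ge|\psi|/2$ on $[0,\bar U]$. For $U_*=cn^{1/(2B+1)}$ with $c$ small, (1) gives $|\psi|\ge2\tau$ on $[0,U_*]$ and $4\int_0^{U_*}|\psi|^{-2}\le n$. Hence $\hat U\ge U_*$ on $\Omega$.

Write $\hat\varphi_1/\varphi_1=e^{iG}$, where $G(u)=\int_0^u(\hat\lambda-\lambda)$. Put
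$$r=\hat\chi-\lambda\hat\psi=(\hat\chi-\chi)-\lambda(\hat\psi-\psi),$$
so that $\hat\lambda-\lambda=\sum_ar_a\overline{\hat\psi_a}/|\hat\psi|^2$. On $\Omega$,
$$\Big|\frac{\hat\psi}{|\hat\psi|^2}-\frac\psi{|\psi|^2}\Big|=\frac{|\hat\psi-\psi|}{|\hat\psi||\psi|}\le\frac{2|\hat\psi-\psi|}{|\psi|^2}.$$
Since $|\lambda|\le R$, it follows that on $\Omega$,
$$|G(u)|\le|S(u)|+CQ(u),\qquad S(u)=\sum_a\int_0^u\frac{r_a\overline{\psi_a}}{|\psi|^2}.$$

The variable $S(u)$ is the average of $n$ independent copies of
$$\Xi=\sum_a\int_0^u(\bar M_a-\lambda(v))e^{ivV_a}\frac{\overline{\psi_a(v)}}{|\psi(v)|^2}\,dv.$$
By (12), $\mathbb E|\Xi|^2\lesssim n\sigma^2$. By Cauchy–Schwarz and $u\le\sqrt n$, we have $\int_0^u|\psi|^{-1}\le n^{3/4}\sigma$. This gives $|\Xi|\lesssim n\sigma$. Combined with (1) and the bound on the truncation bias, it also gives $|\mathbb E\Xi|\lesssim\sigma$.

For $u>0$, the ratio $S/\sigma$ is therefore a sum of independent, uniformly bounded variables with bounded total mean and variance. Bennett's inequality gives $\mathbb Ee^{t|S|/\sigma}\le C_t$ for every $t>0$.

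On $\Omega$ we have $Q(u)\le C_1$. Distinguishing $|S|\le1$ from $|S|>1$, we obtain
$$|e^{\pm iG}-1|^2\le|G|^2e^{2|G|}\lesssim Q+|S|^2e^{2|S|}.$$
The right side has expectation at most $C\sigma^2$. ∎

### B.4 Proof of Theorem 4

**The direct problem.** Fix a block $I=I_l\subset[0,\sqrt n]$, and write $\|\cdot\|$ for the norm of $L^2(I)$. Let $t=(2^l/n)^{1/2}$ and $N=\|\hat h-h\|$. Then $\mathbb EN^2\le t^2$ and $\mathbb EN^4\lesssim t^4$. Inequality (13), with $Z=1$, $w=\mathbf 1_I$ and $x=c2^l$, gives $\mathbb P(N>3t)\le e^{-c2^l}$.

We always have $\|\tilde h-h\|\le N+6t$. If $\|h\|<3t$, the block is kept only when $N>3t$, so that $\|\tilde h-h\|\le\|h\|+N\mathbf 1\{N>3t\}$. Consequently,
$$\mathbb E\|\tilde h-h\|^2\lesssim\min(\|h\|^2,t^2)+t^2e^{-c2^l}.$$
On $I_l$ we have $|\varphi_1|\asymp2^{-l\beta_1}$ and $\int_{I_l}|\varphi|^2\lesssim2^{-2ls}$. Summing over these blocks gives
$$\sum_l\mathbb E\int_{I_l}\frac{|\tilde h-h|^2}{|\varphi_1|^2}\lesssim\sum_l\min\Big(2^{-2ls},\frac{2^{l(2\beta_1+1)}}n\Big)+\frac1n\lesssim n^{-2s/(2s+2\beta_1+1)}.\tag{14}$$

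**The plug-in.** The loss is always $O(\sqrt n)$, so $\Omega^c$ contributes $O(n^{-3/2})$. On $\Omega$, the blocks not contained in $[0,\hat U]$ lie in $[(U_*-1)/2,\infty)$ and contribute $O(U_*^{-2s})$. On the other blocks,
$$|\hat\varphi-\varphi|\le\Big|\frac{\varphi_1}{\hat\varphi_1}\Big|\frac{|\tilde h-h|}{|\varphi_1|}+\Big|\frac{\varphi_1}{\hat\varphi_1}-1\Big||\varphi|.$$
Square, multiply by $\mathbf 1_\Omega$, and integrate over all blocks contained in $[0,\bar U]$. By independence of the samples and Theorem 3, the first term contributes at most a constant times (14). The second contributes at most
$$C\sum_l2^{-2ls}\min\big(1,2^{l(2B+1)}/n\big)\lesssim n^{-2s/(2B+1)}+\frac{\log n}n.$$
This proves the bound for $f$. For $f_1$, Theorem 3 bounds the risk by a constant times
$$\int_0^\infty\langle u\rangle^{-2\beta_1}\min\big(1,\langle u\rangle^{2B+1}/n\big)\,du+U_*^{1-2\beta_1}+n^{-3/2}\lesssim U_*^{1-2\beta_1}.\qquad∎$$

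### B.5 Proof of Theorem 5

**One gluing step.** Condition on all data used earlier. Suppose the $\vartheta_p$ and $\rho_p$ are $e$-shapes with $e\le1/2$, and that $|\varphi_l/\tilde\varphi_l-1|\le\delta\le1/2$. Let $\mu_p$ and $\nu_p$ be the averages of $\varphi_j/\vartheta_p$ and $\varphi_k/\rho_p$ on $J_p$. Write
$$T_{p,p'}=\mu_{p'}\overline{\nu_p}\,(1+\zeta_{p,p'}).$$

If $\hat F$ and $\tilde\varphi_l$ were replaced by $F$ and $\varphi_l$, then (3) would give $\zeta_{p,p'}=0$ exactly. Therefore
$$|\zeta_{p,p'}|\le3\delta+\Big|\iint\mathcal K\,(\hat F-F)\Big|,\tag{15}$$
where $\mathcal K$ is supported on $J_{p'}\times J_p$, does not depend on the fresh data, and satisfies $|\mathcal K|\le4\ell^{-2}/|F|$.

Put $L=U^{\beta_j+\beta_k}\langle\ell\rangle^{\beta_l}$. Then $\|\mathcal K\|_1\lesssim L$ and $\|\mathcal K\|_2\lesssim L/\ell$. The pair $(Y_j-Y_l,Y_k-Y_l)$ has a bounded density, because at least two of the three latent densities are bounded. By Plancherel's theorem, the integral in (15) is an average of centred variables bounded by $CL$, with standard deviation at most
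$$C\min(\|\mathcal K\|_1,\|\mathcal K\|_2)\lesssim L/\langle\ell\rangle.$$
With $N$ fresh observations, Bernstein's inequality bounds this integral by
$$\frac{CL}{\langle\ell\rangle}\Big(\sqrt{\frac xN}+\frac{\langle\ell\rangle x}N\Big)\tag{16}$$
with probability at least $1-4e^{-x}$.

Now suppose that all $|\zeta_{p,p'}|\le\zeta$, with $K\zeta\le1/10$. By (4), on $J_p$,
$$\frac{\varphi_j}\vartheta=\mu_1\,\frac{\varphi_j}{\mu_p\vartheta_p}\,w_p,\qquad w_p=\prod_{r<p}\frac{1+\zeta_{r,r}}{1+\zeta_{r,r+1}},\qquad|w_p-1|\le3K\zeta.$$
The average of $\varphi_j/\vartheta$ over the union of the intervals is $\mu_1w_*$, where $w_*$ is the average of the $w_p$. Since $|w_p/w_*-1|\le9K\zeta$,
$$\vartheta\text{ is an }(e+14K\zeta)\text{-shape}.\tag{17}$$
The previous error $e$ enters with coefficient one, and the error of the separating function does not enter.

**Initial errors.** The denominator in (5) is bounded away from zero on $[0,1]$. By Lemma 7, the estimates for $U=1$ have relative error at most $\delta_0=C\sqrt{\log n/n}$, except with probability $Cn^{-2}$. Since $D>4$, we have $\delta_0\log n=o(U_n^{-2})$. In particular, (6) holds for $U=1$.

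On $[0,U_n]$, each $\varphi_j$ with $j\in\mathcal A$ is Lipschitz and has modulus at least $cn^{-1/2}$. The initial constant functions are therefore $e_0$-shapes with $e_0\lesssim n^{-3/2}$.

**Induction.** Let $U=2^{1-a}U_n\ge2$ and $y=(U/U_n)^2$. Suppose the bound $\delta_0$ holds, and (6) holds at all smaller cutoffs.

Step $t$ involves at most $6K^t$ statistics. Take $x=C(a+t)$ in (16), with $C$ large enough that the conditional probability of any failure at this step is at most $2^{-4a-t}$. We have $a,t\lesssim\log n$, $\ell_t\le n^{1/4}$ and $N\gtrsim n/(at)^2$. Thus the first term of (16) dominates.

Put $\kappa=b_1-1>0$. Since $L/\langle\ell\rangle=U^{D/2}(\langle\ell\rangle/U)^{\beta_l-1}$, the quantity (16) is at most
$$\eta_t=C(at)^2n^{-1/2}U^{D/2}\big(K^{-t\kappa}+U^{-\kappa}\big).$$
Summing gives
$$\sum_{t\le t_*}\eta_t\le Ca^2n^{-1/2}U^{D/2}+Cn^{-1/2}U^{D/2-\kappa}\log^5n\le(Cc_*^2+o(1))\,y,$$
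uniformly in $U$. For the first term, we used that $a^22^{-a(D/2-2)}$ is bounded. For the second, its ratio to $y$ is monotone in $U$ and tends to zero both at $U=1$ and at $U=U_n$.

At step $t$, the estimate of $\varphi_l$ has relative error $\delta_t\le\delta_0+2K^{-2t}y$. Hence $\sum_t\delta_t\le(\frac52K^{-2}+o(1))y$. By (15) and (17), the accumulated shape error is at most
$$e=e_0+14K\sum_t(3\delta_t+\eta_t)\le\Big(\frac{105}K+Cc_*^2+o(1)\Big)y\le\frac y8,$$
provided $c_*$ is small and $n$ is large. The same bound controls every partial sum and every summand. The assumptions $e\le1/2$ and $K\zeta\le1/10$ therefore hold at each successive step.

Since $\varphi_j(0)=1$, normalising at zero gives
$$|\varphi_j/\tilde\varphi_j^U-1|\le\frac{2e}{1-e}\le\frac y2,$$
which is (6). The total failure probability up to this cutoff is at most $Cn^{-2}+\sum_{a'\ge a}2^{-4a'}\lesssim(U/U_n)^4$. ∎

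### B.6 Proof of Corollary 6

If $s\ge3/2$, then $2s+2\beta_1+1>2B+1$, and Theorem 4 already gives the bound for $f$. Suppose $s<3/2$.

Let $S_1=[0,1]$, and $S_U=(U/2,U]$ for dyadic $U\ge2$. Let $U'$ be the largest power of two not exceeding $\min(U_n,n^{1/(2s+2\beta_1+1)})$. For $U\le U'$, estimate $\varphi$ on $S_U$ by projecting $\hat h/\tilde\varphi_1^U$ onto the ball of $L^2(S_U)$ of radius $\sqrt R\,(U/2)^{-s}$. Use zero beyond $U'$.

The ball contains $\varphi$. The projection therefore does not increase the error, and the squared error on $S_U$ is always $O(U^{-2s})$. When (6) holds,
$$|\hat h/\tilde\varphi_1^U-\varphi|\le\frac32\frac{|\hat h-h|}{|\varphi_1|}+\frac12\Big(\frac U{U_n}\Big)^2|\varphi|.$$
Including the failure probability of Theorem 5, the risk is at most a constant times
$$\sum_{U\le U'}\Big(\frac{U^{2\beta_1+1}}n+U^{-2s}\Big(\frac U{U_n}\Big)^4\Big)+U'^{-2s}\lesssim n^{-2s/(2s+2\beta_1+1)}+U_n^{-2s}.$$

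For $f_1$ and each $U\le U_n$, project $\tilde\varphi_1^U$ onto a ball of $L^2(S_U)$ of radius $CU^{1/2-\beta_1}$ that contains $\varphi_1$. Use zero beyond $U_n$. The risk is at most a constant times
$$\sum_{U\le U_n}U^{1-2\beta_1}(U/U_n)^4+U_n^{1-2\beta_1}\lesssim U_n^{1-2\beta_1},$$
because $\beta_1<3/2$. ∎
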